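\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}

\newtheorem{mainres}{Main Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FIO}{F_{\mathrm{IO}}}
\newcommand{\Vin}{V_{\mathrm{in}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Leak}{Leak}
\DeclareMathOperator{\adj}{adj}

\title{Identifiability of linear ODE models from input-output equations:\\ arbitrary graphs and several outputs}
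\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of input-output equations presumes that the coefficients of these equations can be recovered from one experiment. Ovchinnikov, Pogudin, and Thompson justified this for linear models with one output and for linear compartment models in which every compartment reaches a leak or an input. They asked whether the condition on the graph can be removed.

We prove that it can: the method is correct for every linear compartment model. We give explicit generators of the field of identifiable functions for an arbitrary graph, and we characterize the graphs for which the transfer function matrix generates this field. For general linear models, we determine exactly how many experiments are needed in the worst case, given the invariant factors of the input-output equations. In particular, $m$ experiments suffice for every linear model with $m$ outputs, and this bound is optimal.
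\end{abstract}

\section{Introduction}

\subsection{Background}
A function of the parameters of an ODE model is structurally identifiable if, for generic parameters, inputs, and initial conditions, its value is determined by exact measurements of the inputs and outputs. Unless stated otherwise, identifiability in this paper is global and refers to a single experiment.

\subsubsection{The method and its assumption}
As a running example, take a depot that empties into two measured compartments:
\begin{equation}\label{eq:run}
x_1'=a_{13}x_3+u,\qquad x_2'=a_{23}x_3,\qquad x_3'=-ax_3,\qquad y_1=x_1,\qquad y_2=x_2,
\end{equation}
where $a:=a_{13}+a_{23}$. The method of input-output (IO) equations has three steps.
\begin{enumerate}[label=\textbf{(\arabic*)}]
\item Eliminate the states. For~\eqref{eq:run}, this gives
\[
y_1''+ay_1'-u'-au=0,\qquad y_2'-\frac{a_{23}}{a_{13}}(y_1'-u)=0.
\]
\item Invoke \textbf{Assumption (A)}: \emph{the coefficients of these equations generate the field of identifiable functions.}
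\item Compute in this field. Here it is $\CC(a,a_{23}/a_{13})=\CC(a_{13},a_{23})$, so both rates are declared identifiable.
\end{enumerate}
Assumption~(A) fails for some linear models~\cite[Example~2.14]{HOPY}, and then the method reports unidentifiable parameters as identifiable.

\subsubsection{What is known}
Ovchinnikov, Pogudin, and Thompson~\cite[Main Results~1--3]{OPT} proved that
\begin{enumerate}[(i)]
\item Assumption~(A) holds for linear models with one output;
\item it holds for linear compartment models in which every vertex reaches a leak or an input;
\item for strongly connected compartment models with an input, the identifiable functions are generated by the coefficients of the equations obtained by Cramer's rule in~\cite{MSE}, and also by those of the transfer function matrix.
\end{enumerate}
Their proof of~(ii) shows that the model has no rational first integral. This approach cannot cover all graphs: for example, \eqref{eq:run} has the first integral $ax_2+a_{23}x_3$. Statement~(iii) remains the justification for using Cramer's rule in current work, such as~\cite[Section~2.3]{GGMS}.

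Ovchinnikov, Pillay, Pogudin, and Scanlon showed that the coefficients of the IO-equations generate the functions identifiable from sufficiently many experiments~\cite[Theorem~19]{OPPS}. They gave algorithms that compute the identifiable functions of a given model~\cite{OPPS} and the required number of experiments up to an error of one~\cite{OPPS2}. That number is at most the number of parameters plus one~\cite{OPPS2}. Earlier, for discrete-time linear systems without parameters, Heij~\cite{Heij} expressed the number of time series needed for identification through the rank drop of an autoregressive representation.

For graphs that are not strongly connected, Gross, Harrington, Meshkat, and Shiu~\cite{GHMS} refined the Cramer equations. Recently, Ponce Carrion and Sullivant~\cite{PS} gave an elimination algorithm for IO-equations of prescribed orders of observable compartment models, together with an example in which the Cramer equations miss identifiable parameters.

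\subsection{The problem}
Problem~1 of~\cite{OPT} asks whether the hypothesis on the graph in~(ii) can be weakened or dropped. We ask this of all three statements:
\begin{quote}
\emph{what is true for an arbitrary graph and for an arbitrary number of outputs?}
\end{quote}

\subsection{Our results}
\emph{The first part} concerns compartment models. Assumption~(A) holds for all of them (Main Result~\ref{main:all}), which settles \cite[Problem~1]{OPT}. For every graph, the identifiable functions are generated by the coefficients of the refined Cramer equations and of one explicit polynomial for each pair of outputs (Main Result~\ref{main:gen}). As consequences, we obtain a necessary and sufficient condition for the transfer function method to be correct, and an answer to \cite[Question~2.9]{GHMS} (Corollary~\ref{cor:methods}).

\emph{The second part} concerns general linear models. Main Result~\ref{main:exp} gives the exact condition on the invariant factors under which $N$ experiments are guaranteed to suffice. It implies that $m$ experiments suffice for $m$ outputs (Corollary~\ref{cor:m}). Statement~(i) is the case $m=1$.

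\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. The results are stated in Section~\ref{sec:main}, illustrated in Section~\ref{sec:ex}, and proved in Section~\ref{sec:proofs}. The appendix contains two general facts about linear models.

\section{Preliminaries}\label{sec:prelim}

\subsection{Identifiability of linear models}
Let $k=\CC(\bm\mu)$, where $\bm\mu$ is a tuple of parameters. A \emph{linear model} with $n$ states, $m\geqslant1$ outputs, and $\kappa\geqslant0$ inputs is a system
\begin{equation}\label{eq:sigma}
\Sigma:\qquad \bx'=A\bx+B\bu+\mathbf f,\qquad \by=C\bx+D\bu+\mathbf g,
\end{equation}
where $A,B,C,D,\mathbf f,\mathbf g$ have entries in $k$. It is \emph{homogeneous} if $\mathbf f$ and $\mathbf g$ are zero.

\begin{notation}
\begin{enumerate}[(a)]
\item $K$ is the field of rational functions over $k$ in the independent variables $x_i$ and $u_l^{(p)}$, $p\geqslant0$. It carries the derivation $\partial$ that is zero on $k$ and is defined by~\eqref{eq:sigma}. We regard the $y_i$ as elements of $K$.
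\item $K_N$ is the same field for $N$ copies of $\Sigma$ that share the parameters but have separate states and inputs. The $\nu$-th copy of $w\in K$ is denoted by $w^{[\nu]}$.
\item $\cO_N\subset K_N$ is the differential field generated over $\CC$ by $\by^{[\nu]},\bu^{[\nu]}$, $1\leqslant\nu\leqslant N$.
\end{enumerate}
\end{notation}

\begin{definition}
The elements of $F_N:=k\cap\cO_N$ are \emph{identifiable from $N$ experiments}. The elements of $F_1$ are called \emph{identifiable}.
\end{definition}
By \cite[Proposition~3.4]{HOPY}, this is equivalent to the analytic definition in~\cite[Definition~1]{OPT}.

\begin{definition}[{\cite[Definitions~2 and~3]{OPT}}]
Order the outputs, say as $y_1<\dots<y_m$. Let $n_\ell$ be the least integer for which there is a relation $p_\ell=0$ of degree one over $k$ in the derivatives of $y_1,\dots,y_\ell,\bu$ such that the highest derivative of $y_\ell$ is $y_\ell^{(n_\ell)}$, with coefficient $1$, and the order in $y_j$ is less than $n_j$ for $j<\ell$. Then $p_1,\dots,p_m$ is a \emph{full set of IO-equations}. Its coefficients generate over $\CC$ the field $\FIO$ of \emph{IO-identifiable} functions.
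\end{definition}

We use two known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \cite[Proposition~1]{OPT} For each ordering, the full set exists and is unique. Its derivatives form a Gr\"obner basis, with leading terms $y_\ell^{(q)}$ for $q\geqslant n_\ell$, of the ideal of all differential relations among $\by,\bu$ over $k$. The field $\FIO$ is the smallest field containing $\CC$ over which this ideal has generators.
\item\label{F2} \cite[Theorem~19]{OPPS} $F_1\subset F_2\subset\cdots$ and $\bigcup_NF_N=\FIO$.
\end{enumerate}
Thus Assumption~(A) says that $F_1=\FIO$. A full set satisfies the \emph{solvability condition} (cf.~\cite{SAD}) if, for each $\ell$, the Wronskian of the monomials of $p_\ell$ other than $y_\ell^{(n_\ell)}$ is nonzero in $K$.

\subsection{Invariant factors}
Let $\Sigma$ be homogeneous. We use the description of linear systems by modules~\cite{Fliess}. Let $\Lambda=k[s]$, with $s$ acting as $\partial$. The $k$-span $X\subset K$ of all $x_i$ and $u_l^{(p)}$ is a finitely generated $\Lambda$-module. Let $L\subset X$ be the submodule generated by $\by,\bu$, and let
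\[
\cR=\Bigl\{r\in\Lambda^{m+\kappa}\;\Big|\; r(\partial)\tbinom{\by}{\bu}=0\Bigr\}.
\]
By~\ref{F1}, a full set of IO-equations is a basis of $\cR$, and $\FIO$ is the smallest field containing $\CC$ over which $\cR$ has generators.

This basis forms an $m\times(m+\kappa)$ matrix over $\Lambda$. The monic diagonal entries $d_1\mid d_2\mid\dots\mid d_m$ of its Smith form are the \emph{invariant factors of $\Sigma$}. They lie in $\FIO[s]$, and
\begin{equation}\label{eq:L}
L\cong\Lambda^\kappa\oplus\Lambda/(d_1)\oplus\dots\oplus\Lambda/(d_m).
\end{equation}
The nonconstant $d_i$ are the invariant factors of the observable but uncontrollable part of $A$.

The \emph{transfer function matrix} is $H=C(sI-A)^{-1}B+D$. Its \emph{coefficients} are those of its entries, written in lowest terms with monic denominators. We write $C_i$ and $H_i$ for the $i$-th rows of $C$ and $H$, and $\be_i$ for the $i$-th unit row.

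\subsection{Linear compartment models}
Let $G$ be a simple directed graph on $V=\{1,\dots,n\}$, and let $\In,\Out,\Leak\subset V$, with $\Out=\{1,\dots,m\}$. An \emph{outflow} of a vertex $q$ is an edge $q\to p$, with rate $a_{pq}$, or a leak at $q$, with rate $a_{0q}$. The rates are distinct members of $\bm\mu$.

The matrix $A=A(G)$ has entry $a_{pq}$ in position $(p,q)$ for each edge $q\to p$, and its other off-diagonal entries are zero. Its $(q,q)$ entry is minus the sum of the rates of the outflows of $q$. A \emph{linear compartment model} is a system
\begin{equation}\label{eq:lcm}
\bx'=A(G)\bx+\sum_{l\in\In}b_lu_l\be_l^{T},\qquad y_i=c_ix_i\quad(i\in\Out),
\end{equation}
with arbitrary \emph{gains} $b_l,c_i\in k\setminus\{0\}$.

\begin{notation}
A vertex \emph{reaches} another if a directed path, possibly of length zero, leads from the first to the second.
\begin{enumerate}[(a)]
\item A \emph{trap} is a strong component of $G$ that has no leak and that no edge leaves.
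\item $V_i$ is the set of vertices that reach $i$, and $\Vin$ is the set of vertices reached from $\In$. For $i\neq j$, let $U_{ij}=(V_i\cap V_j)\setminus\Vin$.
\item For $W\subset V$, $A_W$ is the principal submatrix of $A$ on $W$, and $\chi_W=\det(sI-A_W)$, with $\chi_\varnothing=1$.
\item $\Delta_{iw}$ is the $(i,w)$ entry of $\adj(sI-A_{V_i})$ if $w\in V_i$, and is zero otherwise.
\end{enumerate}
\end{notation}

If $W$ is a union of strong components, then $\chi_W$ is the product of the $\chi_S$ over these components $S$. This applies to $V_i$, $\Vin$, and $U_{ij}$. No edge enters $V_i$, so the $(i,w)$ entry of $(sI-A)^{-1}$ is $\Delta_{iw}/\chi_{V_i}$.

The \emph{refined Cramer equations} \cite[Theorem~3.8]{GHMS} are $h_i=0$, where
\begin{equation}\label{eq:h}
h_i=\chi_{V_i}(\partial)y_i-c_i\sum_{l\in\In}b_l\Delta_{il}(\partial)u_l,\qquad i\in\Out.
\end{equation}
The \emph{full Cramer equations} \cite{MSE}, which come from the whole matrix $sI-A$, are $\chi_{V\setminus V_i}(\partial)h_i=0$.\footnote{In~\cite{OPT}, the output gain in these equations is printed as $1/c_i$. Substituting $y_i=c_ix_i$ into Cramer's rule gives $c_i$.}

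\section{Main results}\label{sec:main}

\begin{mainres}[see Theorems~\ref{thm:all} and~\ref{thm:solv}]\label{main:all}
For every linear compartment model, $F_1=\FIO$, and every full set of IO-equations satisfies the solvability condition.

The equality $F_1=\FIO$ also holds for $\bx'=A(G)\bx+B\bu$, $\by=C\bx+D\bu$ with arbitrary $B,C,D$, provided that $m\leqslant2$ or that no output involves compartments from two different traps.
\end{mainres}

\begin{mainres}[see Theorem~\ref{thm:gen}]\label{main:gen}
Consider any linear compartment model. For outputs $i<j$, let $\sigma_{ij}\in k[s]$ be the polynomial of degree less than $|U_{ij}|$ such that, for each strong component $S\subset U_{ij}$ and any $w\in S$,
\begin{equation}\label{eq:sig}
\sigma_{ij}\equiv\frac{c_j\Delta_{jw}}{c_i\Delta_{iw}}\pmod{\chi_S}.
\end{equation}
Then $F_1$ is generated by the coefficients of the $h_i$ and the $\sigma_{ij}$.
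\end{mainres}

\begin{corollary}\label{cor:methods}
For a linear compartment model, the following hold.
\begin{enumerate}[(a)]
\item The coefficients of the refined Cramer equations are identifiable. They generate $F_1$ if every vertex that reaches two different outputs lies in $\Vin$.
\item The coefficients of $H$ generate $F_1$ if every vertex that has an outflow and reaches an output lies in $\Vin$. If the gains do not depend on the rates, this condition is also necessary.
\item The coefficients of the full Cramer equations generate $F_1$ if every vertex lies in $\Vin$ and reaches an output.
\item Dividing the full Cramer equation for $y_i$ by the gcd of its operators gives a valid equation if and only if $V_i\subset\Vin$.
\end{enumerate}
\end{corollary}
Parts~(b) and~(c) contain \cite[Main Result~3 and Corollary~3]{OPT}. Part~(d) answers \cite[Question~2.9]{GHMS}.

For monic polynomials $d_1\mid\dots\mid d_m$ in $k[s]$ and an integer $N\geqslant1$, consider the following condition.
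\begin{quote}
$(\mathrm C_N)$\quad Either $N\geqslant m$, or $d_1=\dots=d_{m-N}$ and the coefficients of $d_1$ lie in the field generated over $\CC$ by the coefficients of $d_{m-N+1},\dots,d_m$.
\end{quote}

\begin{mainres}[see Theorem~\ref{thm:exp}]\label{main:exp}
Condition $(\mathrm C_N)$ holds if and only if $F_N=\FIO$ for all homogeneous linear models, possibly with additional parameters, whose invariant factors are $d_1,\dots,d_m$.
\end{mainres}

\begin{corollary}\label{cor:m}
Every linear model~\eqref{eq:sigma} with $m$ outputs has $F_m=\FIO$. For every $m\geqslant2$, there is a homogeneous one with $F_{m-1}\neq\FIO$.
\end{corollary}

Main Result~\ref{main:exp} describes the worst case for given invariant factors, and a particular parametrization may need fewer experiments. In Corollary~\ref{cor:methods}(a), we prove only sufficiency. By Main Result~\ref{main:gen}, the exact condition is a field membership test for the coefficients of the $\sigma_{ij}$, and we leave the following open.

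\begin{problem}
Can this test be expressed as a condition on the graph?
\end{problem}

\section{Examples}\label{sec:ex}

\subsection{Where the methods go wrong}

\subsubsection{Transfer functions and Cramer's rule lose information}
In~\eqref{eq:run}, we have $V_1=\{1,3\}$, $V_2=\{2,3\}$, $\Vin=\{1\}$, and $U_{12}=\{3\}$. Hence
\[
H=\begin{pmatrix}1/s\\0\end{pmatrix},\qquad h_1=(\partial+a)(y_1'-u),\qquad h_2=(\partial+a)y_2',\qquad \sigma_{12}=\frac{a_{23}}{a_{13}}.
\]
The transfer function matrix gives the field $\CC$, and the refined Cramer equations give $\CC(a)$. By Main Result~\ref{main:gen}, the correct field is $\CC(a_{13},a_{23})$.

\subsubsection{The rates must be independent}
In~\eqref{eq:run}, remove the input and add leaks with a \emph{common} rate $\beta$ at compartments $1$ and $2$. The outputs are
\[
\by=e^{-\beta t}\bm\xi+e^{-at}\bm\eta,
\]
where $\bm\xi$ is arbitrary and $\bm\eta$ is any multiple of $(a_{13},a_{23})$. The same outputs arise from the parameters $\tilde\beta=a$ and $(\tilde a_{13},\tilde a_{23})=\beta\bm\xi/(\xi_1+\xi_2)$. So $\beta\notin F_1$.

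On the other hand, $d_1=s+\beta$ and $d_2=(s+\beta)(s+a)$, so $\beta\in\FIO$. It is the second half of $(\mathrm C_1)$ that fails here.

\subsubsection{An output must not mix two traps}
Take the graph with components $1\rightleftarrows2$ and $3\rightleftarrows4$, no leaks, and no inputs. Let $y_1=x_1$, $y_2=x_3$, and $y_3=x_2+x_4$. The third IO-equation is
\[
y_3=\frac{y_1'+a_{21}y_1}{a_{12}}+\frac{y_2'+a_{43}y_2}{a_{34}},
\]
so all four rates are IO-identifiable. Set $\alpha=a_{12}+a_{21}$, $\beta=a_{34}+a_{43}$, $\theta_1=a_{21}/a_{12}$, and $\theta_2=a_{43}/a_{34}$. The outputs are
\[
y_1=\gamma_1+\xi e^{-\alpha t},\qquad y_2=\gamma_2+\eta e^{-\beta t},\qquad y_3=\theta_1\gamma_1+\theta_2\gamma_2-\xi e^{-\alpha t}-\eta e^{-\beta t},
\]
with arbitrary constants $\gamma_1,\gamma_2,\xi,\eta$. They depend on $\theta_1,\theta_2$ only through $\theta_1\gamma_1+\theta_2\gamma_2$, so $\theta_1\notin F_1$. Thus the proviso in Main Result~\ref{main:all} cannot be dropped.

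\subsection{A positive example: two routes of excretion}
A drug is infused into compartment $1$, which exchanges it with compartment $2$. It is excreted along $1\to3$ and $1\to4$, and the collected amounts $x_3$ and $x_4$ are measured. There are no leaks. The function $a_{41}x_3-a_{31}x_4$ is a first integral, and none of the statements (i)--(iii) applies. The transfer functions are
\[
\frac{a_{i1}(s+a_{12})}{s\bigl(s^2+(a_{12}+a_{21}+a_{31}+a_{41})s+a_{12}(a_{31}+a_{41})\bigr)},\qquad i=3,4.
\]
By Corollary~\ref{cor:methods}(b), all four rates are identifiable.

\section{Proofs}\label{sec:proofs}

\subsection{Wronskians for several experiments}
Let $\Sigma$ be homogeneous. The following lemma extends the homogeneous case of \cite[Lemma~1]{OPT}. It is also a continuous-time counterpart of the count in~\cite{Heij}.

\begin{lemma}\label{lem:wr}
Let $N\geqslant1$, and let $M\subset X$ be a submodule whose torsion submodule can be generated by $N$ elements. Let $w_1,\dots,w_r\in M$ be linearly independent over $k$.
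\begin{enumerate}[(a)]
\item The matrix $\mathcal W$ with rows $\partial^p(w_1^{[\nu]},\dots,w_r^{[\nu]})$, for $1\leqslant\nu\leqslant N$ and $p\geqslant0$, has rank $r$ over $K_N$.
\item If $w_0=\sum_q\gamma_qw_q$ with $\gamma_q\in k$, and all copies of $w_0,\dots,w_r$ lie in $\cO_N$, then all $\gamma_q$ lie in $F_N$.
\item If $M$ is generated by finitely many elements whose copies lie in $\cO_N$, then the module of relations among these elements has generators with coefficients in $F_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=\bigoplus_{l=1}^t\Lambda z_l\oplus\bigoplus_{\nu=1}^N\Lambda\tau_\nu$, where the $z_l$ are free and $\tau_\nu$ has monic annihilator $\delta_\nu$, possibly equal to $1$. Define $k$-linear maps $\phi_\nu\colon M\to k$ as follows:
\begin{itemize}
\item $\phi_\nu(\pi\tau_\nu)$ is the coefficient of $s^{\deg\delta_\nu-1}$ in $\pi\bmod\delta_\nu$, and $\phi_\nu$ vanishes on the other torsion summands;
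\item $\phi_\nu(s^pz_l)=1$ if $p=j^2$ for some $j\geqslant0$ with $j\equiv l\pmod t$, and $\phi_\nu(s^pz_l)=0$ otherwise.
\end{itemize}

\emph{Claim: for every nonzero $w\in M$, some $\phi_\nu(s^pw)$ is nonzero.}
If $w$ is torsion, it has a nonzero component $\pi\tau_\nu$ with $\deg\pi<\deg\delta_\nu$, and $p=\deg\delta_\nu-1-\deg\pi$ works. Otherwise, $\tilde w=\delta_1\cdots\delta_Nw$ is a nonzero element of the free part. Let $s^bz_l$ occur in it with coefficient $\gamma\neq0$. The gaps between squares tend to infinity, so $\phi_1(s^{j^2-b}\tilde w)=\gamma$ for large $j\equiv l\pmod t$. Since $s^{j^2-b}\tilde w$ is a $k$-linear combination of the $s^pw$, the claim follows.

Extend each $\phi_\nu$ linearly to $X$. The entries of $\mathcal W$ are linear forms in the independent variables that generate $K_N$. Replace the variables of the $\nu$-th experiment by their values under $\phi_\nu$. Then $\mathcal W$ becomes the matrix $(\phi_\nu(s^pw_q))$, which has zero kernel by the claim. This proves~(a).

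In~(b), the vector $\gamma$ solves the system $\mathcal W\gamma=(\partial^pw_0^{[\nu]})_{\nu,p}$. This system has coefficients in $\cO_N$, and its solution is unique by~(a). Hence $\gamma_q\in k\cap\cO_N$.

For~(c), choose a $k$-basis of $M$ among the derivatives of the generators. The expansions of the remaining derivatives in this basis span all the relations. Now apply~(b).
\end{proof}

\subsection{The spectrum of a compartment matrix}
In this subsection, $A=A(G)$. The link between traps and the eigenvalue zero is classical~\cite{FJ}. The specialization to a spanning forest follows \cite[Lemma~3]{OPT}.

\begin{lemma}\label{lem:spec}
For every trap $T$, there is a nonzero column $v_T\in k^n$ supported in $T$ with $Av_T=0$. If $W\subset V$ contains exactly $t$ traps, then $\chi_W/s^t$ is a squarefree polynomial with nonzero constant term.

In particular, $A$ is diagonalizable over $\bar k$, its nonzero eigenvalues are simple, and the $v_T$ form a basis of $\ker A$.
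\end{lemma}

\begin{proof}
The columns of $A$ indexed by a trap $T$ are supported in $T$ and have zero sums. So $A_T$ is singular, which gives $v_T$. The vectors $v_T$ with $T\subset W$ are linearly independent, so $s^t\mid\chi_W$.

Choose a root in each trap contained in $W$. Call an outflow an \emph{exit} if it is a leak or an edge leaving $W$. A terminal strong component of the subgraph induced on $W$ either has an exit or is a trap. Thus every vertex of $W$ reaches, within $W$, a root or a vertex with an exit.

For each non-root vertex of $W$, keep one outflow: an exit if it has one, and otherwise the first edge of a shortest such path. Set all other rates to zero. With the vertices ordered by the lengths of these paths, $A_W$ becomes triangular. Its diagonal consists of $t$ zeros and the negatives of distinct rates. So the discriminant and the constant term of the monic polynomial $\chi_W/s^t$ are nonzero after this specialization, and hence also before it.
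\end{proof}

A trap contained in $V_i$ contains $i$, so there is at most one such trap. Therefore,
\begin{equation}\label{eq:simple}
\chi_W\text{ is squarefree for every }W\subset V_i.
\end{equation}

Part~(a) of the next lemma is a known observability property (see~\cite{GC}). Part~(b) extends \cite[Proposition~3.19]{GHMS} to arbitrary graphs.

\begin{lemma}\label{lem:cof}
Let $i\in V$.
\begin{enumerate}[(a)]
\item The rows $\be_iA^p$, $0\leqslant p<|V_i|$, form a basis of the space of rows supported in $V_i$.
\item Let $S\subset V_i$ be a strong component, $\lambda$ a root of $\chi_S$, and $w\in V$. Then $\Delta_{iw}(\lambda)\neq0$ if and only if $w$ reaches $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No edge enters $V_i$, so these rows are supported in $V_i$ and can be computed from $A_{V_i}$. For each $q\in V_i\setminus\{i\}$, keep the first edge of a shortest path to $i$, and set all other rates to zero. Then $A_{V_i}$ becomes triangular with distinct diagonal entries.

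Let $q=q_0\to\dots\to q_r=i$ be the remaining path from a vertex $q$. The right eigenvector $\xi$ for the diagonal entry $\lambda$ at $q$ is supported on this path, with
\[
\xi_{q_0}=1,\qquad(\lambda-A_{q_jq_j})\,\xi_{q_j}=a_{q_jq_{j-1}}\,\xi_{q_{j-1}}.
\]
So $\xi_i\neq0$. In the basis of eigenvectors, our rows therefore form a Vandermonde matrix with nonzero column factors. They are independent after the specialization, and hence also before it.

(b) We may assume $w\in V_i$. By~\eqref{eq:simple}, $\adj(\lambda I-A_{V_i})=\xi\omega$ for a nonzero right eigenvector $\xi$ and a nonzero left eigenvector $\omega$. By~(a), $\xi_i\neq0$. It remains to decide when $\omega_w\neq0$.

Suppose that $w$ does not reach $S$. Let $Z$ be the set of vertices of $V_i$ reached from $w$. Then $\omega|_ZA_Z=\lambda\,\omega|_Z$, and $\chi_Z(\lambda)\neq0$ by~\eqref{eq:simple}. Hence $\omega_w=0$.

For the converse, let $Z=\{q\in V_i\mid\omega_q=0\}$. We first show that no edge goes from $Z$ to $V_i\setminus Z$. Let $q\in Z$ and $W=V_i\setminus\{q\}$. Then $\omega|_W$ is a left eigenvector of $A_W$ for $\lambda$. The entries of $A_W$ lie in the field $k_0$ generated over $\CC$ by the rates of the outflows of vertices other than $q$. By~\eqref{eq:simple}, the eigenspace is a line, so we can rescale $\omega$ to have entries algebraic over $k_0$. The $q$-th coordinate of $\omega A_{V_i}=\lambda\omega$ reads
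\[
\sum_{p\in W:\;q\to p}\omega_pa_{pq}=0.
\]
The $a_{pq}$ are algebraically independent over $k_0$, so all these $\omega_p$ vanish, as required.

Thus $Z$ is a union of strong components, and $\chi_{V_i}=\chi_Z\chi_{V_i\setminus Z}$. The second factor vanishes at $\lambda$, because $\omega$ restricts to a left eigenvector of $A_{V_i\setminus Z}$. If some $w\in Z$ reached $S$, then $S\subset Z$, and $\lambda$ would be a double root of $\chi_{V_i}$. This contradicts~\eqref{eq:simple}.
\end{proof}

\subsection{One experiment suffices for every graph (proof of Main Result~\ref{main:all})}

\begin{theorem}\label{thm:all}
Let $\Sigma$ be a homogeneous linear model with $A=A(G)$. Assume that $m\leqslant2$ or that no row of $C$ has nonzero entries in two different traps. Then $\cR$ is generated by relations that involve at most two outputs each and have coefficients in $F_1$. In particular, $F_1=\FIO$.
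\end{theorem}

\begin{proof}
Let $\Pi_\lambda$ be the spectral projectors of $A$ over $\bar k$, and set $C_{i,\lambda}=C_i\Pi_\lambda$. Write $i\sim_\lambda j$ if $C_{i,\lambda}$ and $C_{j,\lambda}$ are nonzero and proportional. For each eigenvalue $\lambda$, we have the following property.
\begin{quote}
$(*)$\quad The linear relations among $C_{1,\lambda},\dots,C_{m,\lambda}$ are spanned by those of the form $C_{i,\lambda}=0$ and those of the form $C_{j,\lambda}=\gamma C_{i,\lambda}$ with $i<j$ and $i\sim_\lambda j$.
\end{quote}
This is clear if $m\leqslant2$. It is also clear if $\lambda\neq0$, since then $\Pi_\lambda$ has rank one. In the remaining case, Lemma~\ref{lem:spec} gives $\Pi_0=\sum_Tv_T\omega_T$ with linearly independent rows $\omega_T$. By hypothesis, the sum $C_{i,0}=\sum_T(C_iv_T)\omega_T$ has at most one nonzero term, and $(*)$ follows.

\emph{Step 1: the relations.} For $i<j$, define
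\[
P_i=\prod_{\lambda:\;C_{i,\lambda}\neq0}(s-\lambda),\qquad P_{ij}=\prod_{\lambda:\;i\sim_\lambda j}(s-\lambda),\qquad E_{ij}=\frac{P_i}{P_{ij}},\qquad E_{ji}=\frac{P_j}{P_{ij}},
\]
with $P_m$ defined in the same way. The polynomial $P_i$ is the monic polynomial of least degree with $C_iP_i(A)=0$, so it lies in $k[s]$. The nonzero eigenvalues are simple, so
\begin{equation}\label{eq:gcd}
P_{ij}=\gcd(P_i,P_j)\qquad\text{or}\qquad P_{ij}=\gcd(P_i,P_j)/s.
\end{equation}

There is a unique polynomial $\rho_{ij}$ with $\deg\rho_{ij}<\deg P_{ij}$ and
\begin{equation}\label{eq:rho}
C_jE_{ji}(A)=C_iE_{ij}(A)\rho_{ij}(A).
\end{equation}
To see this, multiply~\eqref{eq:rho} by $\Pi_\lambda$. If $P_{ij}(\lambda)\neq0$, both sides vanish. If $P_{ij}(\lambda)=0$, the equation prescribes the value $\rho_{ij}(\lambda)$. So Lagrange interpolation applies. Since~\eqref{eq:rho} is a linear system over $k$ with a unique solution, $\rho_{ij}\in k[s]$.

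By Lemma~\ref{lem:rel} in the appendix, the following belong to $\cR$:
\begin{align*}
h_i&=P_i(\partial)y_i-(P_iH_i)(\partial)\bu,\\
g_{ij}&=E_{ji}(\partial)y_j-(\rho_{ij}E_{ij})(\partial)y_i-(E_{ji}H_j-\rho_{ij}E_{ij}H_i)(\partial)\bu.
\end{align*}

\emph{Step 2: they generate $\cR$.} Let $\mathcal S=\{r\in\Lambda^m\mid\sum_iC_ir_i(A)=0\}$. Let $\mathcal S'\subset\mathcal S$ be generated by the rows $P_i\be_i$ and $E_{ji}\be_j-\rho_{ij}E_{ij}\be_i$. By Lemma~\ref{lem:rel}, it suffices to prove $\mathcal S'=\mathcal S$, and we may extend scalars to $\bar k$.

Both modules contain $P\Lambda^m$, where $P$ is the minimal polynomial of $A$. Since $P$ is squarefree, the Chinese remainder theorem reduces the claim to comparing the spaces of values of $\mathcal S$ and $\mathcal S'$ at each eigenvalue $\lambda$. The values of $\mathcal S$ are linear relations among the $C_{i,\lambda}$. The values of the generators of $\mathcal S'$ include nonzero multiples of all the relations listed in~$(*)$. Hence the two spaces agree.

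\emph{Step 3: their coefficients are identifiable.} The module generated by $y_i$ and $\bu$ has $\kappa+1$ generators and rank $\kappa$, so its torsion submodule is cyclic. By Lemma~\ref{lem:rel} and the minimality of $P_i$, the set
\[
\mathcal B_i=\{y_i^{(p)}\mid p<\deg P_i\}\cup\{u_l^{(p)}\mid l,\ p\geqslant0\}
\]
is linearly independent over $k$. The relation $h_i$ expresses $y_i^{(\deg P_i)}$ through $\mathcal B_i$. By Lemma~\ref{lem:wr}(b) with $N=1$, its coefficients lie in $F_1$.

Now~\eqref{eq:gcd} gives $P_{ij},E_{ji}\in F_1[s]$, and therefore $E_{ji}(\partial)y_j\in\cO_1$. Since $\deg(\rho_{ij}E_{ij})<\deg P_i$, the relation $g_{ij}$ expresses this element through $\mathcal B_i$. By Lemma~\ref{lem:wr}(b) again, the coefficients of $g_{ij}$ lie in $F_1$.

Thus $\FIO\subset F_1$. The reverse inclusion is part of~\ref{F2}.
\end{proof}

\begin{theorem}\label{thm:solv}
Every full set of IO-equations of a linear compartment model satisfies the solvability condition.
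\end{theorem}

\begin{proof}
Relabel the outputs so that the ordering is $y_1<\dots<y_m$. By~\ref{F1}, the set $\mathcal B$ of all $y_j^{(q)}$ with $q<n_j$ and all $u_l^{(q)}$ is linearly independent over $k$. It contains the non-leading monomials of every $p_\ell$.

For a trap $T$, let $\psi_T\colon X\to k$ be the linear map that sends $\bx$ to $v_T$ and all $u_l^{(q)}$ to zero. It vanishes on $\partial X$, because $Av_T=0$. It also vanishes on $y_j$ for $j\notin T$.

Suppose that outputs $i<j$ both lie in $T$. Then $j\in V_i$. By Lemma~\ref{lem:cof}(a), $y_j$ is a linear combination of derivatives of $y_i$ and $\bu$, so $n_j=0$. Hence $\psi_T$ is nonzero on at most one element of $\mathcal B$. If $\ell\notin T$, applying $\psi_T$ to $p_\ell=0$ shows that this element does not occur in $p_\ell$. So the non-leading monomials of $p_\ell$ lie in the submodule
\[
M=\bigcap_{T\not\ni\ell}\ker\psi_T.
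\]

An element of $X$ that involves some $u_l^{(q)}$ is not torsion, because the orders in $\bu$ of its derivatives increase strictly. So every torsion element has the form $\omega\bx$ for a row $\omega$, and its derivative is $\omega A\bx$. The torsion submodule of $M$ is therefore isomorphic to an $A$-invariant subspace of
\[
\{\omega\mid\omega v_T=0\text{ for all }T\not\ni\ell\}.
\]
At most one trap contains $\ell$, so $A$ has simple eigenvalues on this space by Lemma~\ref{lem:spec}. Thus the torsion submodule of $M$ is cyclic. By Lemma~\ref{lem:wr}(a) with $N=1$, the non-leading monomials of $p_\ell$ are linearly independent over the constants of $K$. Hence their Wronskian is nonzero.
\end{proof}

\subsection{Explicit generators (proof of Main Result~\ref{main:gen})}

\begin{theorem}\label{thm:gen}
For a linear compartment model, \eqref{eq:sig} defines $\sigma_{ij}$ uniquely and independently of the choices of $w$. The coefficients of the equations~\eqref{eq:h} and of the $\sigma_{ij}$ generate $F_1$.
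\end{theorem}

\begin{proof}
We use the notation from the proof of Theorem~\ref{thm:all}. By Lemma~\ref{lem:cof}(a), $P_i=\chi_{V_i}$, so the relation $h_i$ constructed there is~\eqref{eq:h}.

We also have $P_{ij}=\chi_{V_i\cap V_j}$. The nonzero roots agree because the nonzero eigenvalues of $A$ are simple. For the root zero, $C_{i,0}\neq0$ exactly when $\chi_{V_i}(0)=0$, that is, when $i$ lies in a trap $T$. In that case, $C_{i,0}$ is a multiple of $\omega_T$. So $i\sim_0j$ exactly when $i$ and $j$ lie in the same trap, that is, when $V_i\cap V_j$ contains a trap.

Apply Lemma~\ref{lem:rel} to~\eqref{eq:rho}, for the model with the same $A$ and $C$ and with $B=I$, $D=0$. It shows that $E_{ji}c_j\Delta_{jw}/P_j-\rho_{ij}E_{ij}c_i\Delta_{iw}/P_i$ is a polynomial. In other words,
\begin{equation}\label{eq:cong}
c_i\Delta_{iw}\,\rho_{ij}\equiv c_j\Delta_{jw}\pmod{\chi_{V_i\cap V_j}}\qquad\text{for all }w\in V.
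\end{equation}
The polynomials $\chi_S$ for the strong components $S\subset V_i$ are pairwise coprime by~\eqref{eq:simple}. If $w\in S$, then $\Delta_{iw}$ is invertible modulo $\chi_S$ by Lemma~\ref{lem:cof}(b). So $\sigma_{ij}$ is well defined and equals $\rho_{ij}\bmod\chi_{U_{ij}}$.

Let $F_h$ be the field generated by the coefficients of the $h_i$. Then $P_i$ and $Q_{il}:=c_ib_l\Delta_{il}$ lie in $F_h[s]$, and so do $P_{ij}$, $E_{ij}$, and $E_{ji}$, by~\eqref{eq:gcd}. Since $H_{il}=Q_{il}/P_i$, adjoining to $F_h$ the coefficients of $g_{ij}$ gives the same field as adjoining those of $\rho_{ij}$. By Theorem~\ref{thm:all}, $F_1$ is therefore generated over $F_h$ by the coefficients of the $\rho_{ij}$.

It remains to replace $\rho_{ij}$ by $\sigma_{ij}$. As in the proof of \cite[Theorem~3]{OPT}, we use a B\'ezout identity. Lemma~\ref{lem:cof}(b) gives
\begin{equation}\label{eq:iogcd}
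\gcd\bigl(P_i,\;Q_{il}\ (l\in\In)\bigr)=\chi_{V_i\setminus\Vin}.
\end{equation}
Hence $F_h[s]$ contains the coprime polynomials
\[
\chi_{U_{ij}}=\gcd(P_{ij},\chi_{V_i\setminus\Vin})\qquad\text{and}\qquad\Theta=P_{ij}/\chi_{U_{ij}}=\chi_{V_i\cap V_j\cap\Vin}.
\]
By~\eqref{eq:iogcd} and~\eqref{eq:simple}, there are $\alpha_l\in F_h[s]$ with $\sum_l\alpha_lQ_{il}\equiv1\pmod\Theta$. Then~\eqref{eq:cong} gives
\[
\rho_{ij}\equiv\sum_l\alpha_lQ_{jl}\pmod\Theta.
\]
So $\rho_{ij}\bmod\Theta$ lies in $F_h[s]$. By the Chinese remainder theorem, the coefficients of $\rho_{ij}$ and those of $\sigma_{ij}$ generate the same field over $F_h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:methods}]
(a) We have $F_h\subset F_1$ by Theorem~\ref{thm:gen}. Under the hypothesis, all $U_{ij}$ are empty, so all $\sigma_{ij}$ are zero.

(b) Let $F_H$ be the field generated by the coefficients of $H$. Then $F_H\subset F_h$. Assume the condition in~(b). A vertex that reaches two outputs has an outflow, so $F_h=F_1$ by~(a).

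If $V_i\subset\Vin$, then~\eqref{eq:iogcd} shows that $P_i$ is the least common denominator of the row $H_i$. So $h_i$ has coefficients in $F_H$. If $V_i\not\subset\Vin$, then $i\notin\Vin$, because every vertex of $V_i\setminus\{i\}$ has an outflow. No vertex of $V_i$ then lies in $\Vin$, so none has an outflow. Thus $V_i=\{i\}$ and $h_i=y_i'$. This proves $F_H=F_1$.

Conversely, suppose that the gains do not depend on the rates and that some $q\in V_i\setminus\Vin$ has an outflow with rate $\theta$. The matrices $CA^pB$ involve only the columns of $A$ indexed by $\Vin$, so $H$ does not depend on $\theta$. However, the trace of $A_{V_i}$ lies in $F_h\subset F_1$ and does depend on $\theta$.

(c) The $i$-th full equation is $\chi_V(\partial)y_i=(\chi_VH_i)(\partial)\bu$, so the field generated by the coefficients of these equations contains $F_H$. By Lemma~\ref{lem:spec} and the hypothesis, $\chi_V$ is a power of $s$ times the least common multiple of the $P_i$. So this field is contained in $F_1$. Finally, $F_H=F_1$ by~(b).

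(d) By~\eqref{eq:iogcd}, the divided equation has order $|V_i\cap\Vin|$ in $y_i$. The least order of a valid equation in $y_i$ and $\bu$ is $\deg P_i=|V_i|$. If the two orders agree, the divided equation is $h_i=0$.
\end{proof}

\subsection{The number of experiments (proof of Main Result~\ref{main:exp})}

\begin{theorem}\label{thm:exp}
Let $d_1\mid\dots\mid d_m$ be monic polynomials in $k[s]$, and let $N\geqslant1$.
\begin{enumerate}[(a)]
\item If $(\mathrm C_N)$ holds, then $F_N=\FIO$ for every homogeneous linear model with these invariant factors.
\item If $(\mathrm C_N)$ fails, then there is a homogeneous linear model, with additional parameters, that has these invariant factors and has $F_N\neq\FIO$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $N\geqslant m$, apply Lemma~\ref{lem:wr}(c) to $L$, using~\eqref{eq:L}. Now let $N<m$ and $d=d_{m-N}$.

\emph{Claim: $d_{m-N+1},\dots,d_m\in F_N[s]$.}
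Use~\eqref{eq:L} to write $L=M\oplus M^-$, where $M^-$ consists of the summands $\Lambda/(d_i)$ with $i\leqslant m-N$. Let $\cC$ be the field of constants of $K_N$. Consider the $\cC[s]$-linear map
\[
\varphi\colon\cC\otimes_kL\to K_N^N,\qquad\gamma\otimes w\mapsto\gamma\,(w^{[1]},\dots,w^{[N]}).
\]
By Lemma~\ref{lem:wr}(a), $\varphi$ is injective on $\cC\otimes M$.

The kernel of $d$ on $M$ has dimension $N\deg d$ over $k$. The kernel of $d(\partial)$ on $K_N^N$ has dimension at most $N\deg d$ over $\cC$, so it is contained in $\varphi(\cC\otimes M)$. It also contains $\varphi(\cC\otimes M^-)$. Therefore,
\begin{equation}\label{eq:image}
\cC[s]^{m+\kappa}/\cR_N\cong\varphi(\cC\otimes L)\cong\cC\otimes M,
\end{equation}
where $\cR_N$ is the module of linear relations over $\cC$ satisfied by $(\by^{[\nu]},\bu^{[\nu]})$ for all $\nu$ simultaneously.

The fields $\cO_N$ and $\cC$ are linearly disjoint over $\cC_0=\cC\cap\cO_N$ \cite[Chapter~II, Section~1]{Kolchin}. Expand the coefficients of an element of $\cR_N$ in a basis of $\cC$ over $\cC_0$. By linear disjointness, each component again lies in $\cR_N$. So $\cR_N$ has generators over $\cC_0$, and the invariant factors of the module~\eqref{eq:image} lie in $\cC_0[s]$. These are $d_{m-N+1},\dots,d_m$, apart from factors equal to $1$. Their coefficients thus lie in $k\cap\cO_N=F_N$, which proves the claim.

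By $(\mathrm C_N)$ and the claim, $d=d_1\in F_N[s]$. So all copies of $d(\partial)\by$ and $d(\partial)\bu$ have entries in $\cO_N$. The entries of $d(\partial)\by$ and $d(\partial)\bu$ generate the module
\[
dL\cong\Lambda^\kappa\oplus\bigoplus_{i>m-N}\Lambda/(d_i/d).
\]
By Lemma~\ref{lem:wr}(c), their module of relations $\cR'=\{r\mid dr\in\cR\}$ has generators over $F_N$. Since $d_1$ divides every entry of every element of $\cR$, we have $\cR=d\cR'$. Hence $\FIO\subset F_N$, and~\ref{F2} gives equality.

(b) Here $N<m$, and $d=d_{m-N}$ is nonconstant. Let $A^+$ be the block diagonal matrix formed by the companion matrices of $d_{m-N+1},\dots,d_m$. Let $A^-$ be the one formed by those of $d_1,\dots,d_{m-N}$. Consider the model without inputs
\[
\bx'=\begin{pmatrix}A^+&0\\0&A^-\end{pmatrix}\bx,\qquad\by=\begin{pmatrix}C^+&C^-\end{pmatrix}\bx,
\]
where all entries of the $m$-row matrices $C^\pm$ are new parameters. The module $X$ can be generated by $m$ elements, so it is generated by the $m$ generic elements $y_i$. Thus $L=X$, and the invariant factors are $d_1,\dots,d_m$.

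Split $\bx^{[\nu]}$ into blocks $(\xi_\nu,\eta_\nu)$, and let $k_x=k(\bx^{[1]},\dots,\bx^{[N]})$. Let $Y^\pm$ be the spaces of columns over $k_x$ on which $A^\pm$ act, viewed as $k_x[s]$-modules. The module $Y^+$ can be generated by $N$ elements, so the generic vectors $\xi_1,\dots,\xi_N$ generate it. Their images then form a basis of $Y^+/dY^+$, which is free of rank $N$ over $k_x[s]/(d)$. Since $dY^-=0$, there is a matrix $\Psi$ over $k_x$ with
\[
\Psi A^+=A^-\Psi,\qquad\Psi\xi_\nu=\eta_\nu\quad(1\leqslant\nu\leqslant N).
\]
Put $\widehat C=C^++C^-\Psi$. Then $\partial^p\by^{[\nu]}=\widehat C(A^+)^p\xi_\nu$ for all $p$ and $\nu$. Hence
\[
\cO_N\subset k_+(\widehat C,\xi_1,\dots,\xi_N),
\]
where $k_+\subset k$ is generated over $\CC$ by the coefficients of $d_{m-N+1},\dots,d_m$. The entries of $\widehat C$ and $C^-$ together are algebraically independent over $k_x$.

Suppose that $\FIO\subset\cO_N$. The entries of $\widehat C,\xi_1,\dots,\xi_N$ are algebraically independent over $k$, so the coefficients of $d_1$ lie in
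\[
k\cap k_+(\widehat C,\xi_1,\dots,\xi_N)=k_+.
\]
Moreover, $\cR$ has generators $r=(r_1,\dots,r_m)$ with coefficients in $k_x(\widehat C)$. By Lemma~\ref{lem:rel}, each of them satisfies $\sum_iC^-_ir_i(A^-)=0$. The entries of $C^-$ are algebraically independent over $k_x(\widehat C)$, so $r_i(A^-)=0$ for all $i$. Thus the minimal polynomial $d$ of $A^-$ divides all entries of all generators of $\cR$, and so $d\mid d_1$. We conclude that $d_1=\dots=d_{m-N}\in k_+[s]$. This is $(\mathrm C_N)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:m}]
By Lemma~\ref{lem:hom} in the appendix, we may replace $\Sigma$ by a homogeneous model with $m+1$ outputs, one of which satisfies $y_0'=0$. The first invariant factor of that model divides $s$, so it is $1$ or $s$. Hence $(\mathrm C_m)$ holds for its $m+1$ invariant factors, and Theorem~\ref{thm:exp}(a) applies.

For sharpness, take $d_1=s-\mu_1$ and $d_2=\dots=d_m=(s-\mu_1)(s-\mu_2)$. Since $\mu_1\notin\CC(\mu_1+\mu_2,\mu_1\mu_2)$, condition $(\mathrm C_{m-1})$ fails, and Theorem~\ref{thm:exp}(b) applies.
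\end{proof}

\appendix
\section{General facts about linear models}

\subsection{Relations and the transfer function matrix}

\begin{lemma}\label{lem:rel}
Let $\Sigma$ be homogeneous. If $r\in\Lambda^m$ satisfies $\sum_iC_ir_i(A)=0$, then the row $rH$ has polynomial entries. Moreover,
\[
\cR=\Bigl\{(r,-rH)\;\Big|\;r\in\Lambda^m,\ \sum_iC_ir_i(A)=0\Bigr\}.
\]
\end{lemma}

\begin{proof}
For any $r\in\Lambda^m$, choose polynomial matrices $\Gamma_i$ with $r_i(s)I=r_i(A)+\Gamma_i(s)(sI-A)$. Put $\omega=\sum_iC_ir_i(A)$ and $q=rD+\sum_iC_i\Gamma_iB$. Then
\[
r(\partial)\by=\omega\bx+q(\partial)\bu,\qquad rH=\omega(sI-A)^{-1}B+q.
\]
Both statements follow, since the $x_i$ and the $u_l^{(p)}$ are linearly independent over $k$.
\end{proof}

\subsection{Removing constant terms}

\begin{lemma}\label{lem:hom}
The model~\eqref{eq:sigma} and the homogeneous model
\[
x_0'=0,\qquad\bx'=A\bx+B\bu+\mathbf fx_0,\qquad y_0=x_0,\qquad\by=C\bx+D\bu+\mathbf gx_0
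\]
have the same fields $F_N$, for all $N$, and the same field $\FIO$.
\end{lemma}

\begin{proof}
In each experiment for the second model, $(\bx,\by,\bu)/x_0$ satisfies~\eqref{eq:sigma}. This identifies the field $K_N$ of the second model with the purely transcendental extension $K_N(x_0^{[1]},\dots,x_0^{[N]})$ of that of the first. Under this identification, the field $\cO_N$ of the second model is $\cO_N(x_0^{[1]},\dots,x_0^{[N]})$. Its intersection with $k$ is $k\cap\cO_N$. So the fields $F_N$ agree, and by~\ref{F2} so do the fields $\FIO$.
\end{proof}

\end{document}
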